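\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\alg}{\partial_{\mathrm{alg}}}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The boundary between any two typical ranks]{On the boundary between any two typical ranks for real binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

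\begin{document}

\begin{abstract}
We prove that, in every degree, the regions of real binary forms of typical ranks $r<s$ meet in codimension exactly $s-r$. We determine the components of largest dimension of their common algebraic boundary, and all those of codimension less than $2(s-r)-1$. They are dual varieties of explicit coincident root loci.
\end{abstract}

\maketitle

\section{Introduction}

The real rank of a binary form $f$ of degree $d$ is the least number of $d$-th powers of real linear forms having $f$ in their span. Several ranks are \emph{typical}, in the sense that they are attained on open sets. By a theorem of Blekherman \cite{Bl}, these are the integers $r$ with $\frac{d+1}2\le r\le d$. The space of forms is thus divided into regions $\cR_{d,r}$, and one would like to know how they fit together.

The boundary of the region of maximal rank lies on the discriminant \cite{CO,CR}. Lee and Sturmfels \cite{LS} found the algebraic boundary of the region of minimal rank, and asked about the other ranks. Brambilla and Staglian\`o answered this question for $d=7,8$ in \cite{BS1}. In \cite{BS2} they showed that, in any degree, the algebraic boundary of $\cR_{d,r}$ is a union of hypersurfaces dual to coincident root loci $\Delta_\lambda$.

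These results concern hypersurfaces, and hypersurfaces turn out to separate consecutive ranks only. For instance, the proofs in \cite{BS1} end by checking that the regions of ranks $4$ and $6$ in degree $7$, and those of ranks $5$ and $7$ in degree $8$, do not share a hypersurface. The locus along which they meet is not determined there.

Here we study the common boundary of \emph{every} pair of typical ranks $r<s$, in every degree. We show that it is never empty and has codimension exactly $s-r$. For $s=r+1$ its Zariski closure is the union of all the $(\Delta_\lambda)^\vee$ such that $\lambda$ has $d-r$ parts, each at least $2$. For $s\ge r+2$ the picture is different. There is a single component of largest dimension, namely
\[
\bigl(\Delta_{(r+s-d+1,\,2^{d-s},\,1^{s-r-1})}\bigr)^\vee ,
\]
and in general there are further components, of each codimension from $s-r+1$ to $2(s-r)-1$. We list all the components of codimension less than $2(s-r)-1$.

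Our list of components is complete if $s=r+1$, if $3s\ge d+2r+2$, or if $r+s=d+3$. This covers all pairs of ranks for $d\le 11$. In the other cases we confine the remaining components to finitely many explicit dual varieties of codimension $2(s-r)-1$, but we do not decide which of these occur.

Sections \ref{secCRL} and \ref{secRank} contain the preliminaries and a necessary condition for a form to lie on a common boundary. Consecutive ranks are treated in Section \ref{secCons}, which recovers the theorems of \cite{BS1}. Our main result, Theorem \ref{main}, is proved in Section \ref{secMain}. Section \ref{secEx} is devoted to examples.

\section{Coincident root loci}\label{secCRL}

For a partition $\mu=(m_1,\dots,m_p)$ of $r$, the \emph{coincident root locus} $\Delta_\mu\subset\PP^r$ consists of the complex binary forms $\prod\ell_i^{m_i}$ with $\ell_i$ linear. It is irreducible of dimension $p$. A form has \emph{type} $\mu$ if $m_1,\dots,m_p$ are the multiplicities of its distinct roots. We write $p(\mu)$ for the number of parts of $\mu$, and $c(\mu)$ for the number of parts that are at least $2$.

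\subsection{Apolarity}
Let $R=\RR[x,y]$, and let $D=\RR[u,v]$ act on $R$ by $u=\partial_x$, $v=\partial_y$. The action is written $g\circ f$, and $f^\perp\subset D$ is the ideal of operators that annihilate $f$. For $l=ax+by$ put $l^\perp=-bu+av$. We use two classical facts, which also hold over $\CC$; see \cite[Lemma 1.31 and Theorem 1.44]{IK}.

\begin{lemma}\label{apol}
Let $l_1,\dots,l_p\in R_1$ be pairwise independent, and let $\sum m_i\le d+1$. The forms of degree $d$ annihilated by $\prod(l_i^\perp)^{m_i}$ are the elements of the direct sum $\bigoplus_i l_i^{\,d-m_i+1}R_{m_i-1}$.
\end{lemma}

\begin{lemma}\label{ci}
Two coprime forms $h,q\in D$ of positive degrees, with $\deg h+\deg q=d+2$, generate the ideal $f^\perp$ of a form $f$ of degree $d$, unique up to a scalar. Every nonzero $f$ arises in this way.
\end{lemma}

The point $[f]$ is the annihilator of the hyperplane $(h,q)_d\subset D_d$, so it depends continuously on $(h,q)$.

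\subsection{Duality}
Fix $d$. For a partition $\mu$ of $r$ with $p\le d-r$ parts, let $J_\mu\subset\PP^d=\PP(\CC[x,y]_d)$ be the set of forms annihilated by some element of $\Delta_\mu$. By \cite{LS} (see also \cite[Section 2.2]{BS1}), it is irreducible, and
\begin{equation}\label{dual}
J_\mu=\bigl(\Delta_{(m_1+1,\dots,m_p+1,\,1^{d-r-p})}\bigr)^\vee,\qquad \operatorname{codim}J_\mu=d-r-p+1 .
\end{equation}
It is the closure of the union of the linear spaces in Lemma \ref{apol}, taken over $\CC$.

\begin{lemma}\label{incl}
Let $\mu,\nu$ be partitions of $r$ with at most $d-r$ parts. Then $J_\nu\subseteq J_\mu$ if and only if $\mu$ refines $\nu$.
\end{lemma}

\begin{proof}
If $\mu$ refines $\nu$, then $\Delta_\nu\subseteq\Delta_\mu$ and so $J_\nu\subseteq J_\mu$. Otherwise take $h$ of type $\nu$, so that $h\notin\Delta_\mu$. The cone $Y$ over $\Delta_\mu$ with vertex $h$ has dimension at most $d-r+1$. A form has finitely many divisors up to scalars. Hence a general $q\in\PP^{d-r+2}$ divides no element of $Y$, and is coprime to $h$.

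Let $f^\perp=(h,q)$, so that $f\in J_\nu$. If some $h'\in\Delta_\mu$ annihilated $f$, then $q$ would divide an element $h'-\gamma h$ of $Y$. Therefore $f\notin J_\mu$.
\end{proof}

\section{Real rank of binary forms}\label{secRank}

\subsection{Typical ranks and their boundaries}
Let $\cR_{d,r}$ be the interior of the set of forms of real rank $r$ in $R_d$. These sets are open, disjoint and semi-algebraic, and their union is dense. For typical ranks $r<s$ we put
\[
B_{r,s}=\overline{\cR_{d,r}}\cap\overline{\cR_{d,s}} ,
\]
and we denote by $\alg^{\,d}(r,s)$ the Zariski closure in $\PP^d$ of the image of $B_{r,s}\setminus\{0\}$. Its codimension equals that of $B_{r,s}$ in $R_d$. The \emph{real rank boundary} $\alg(\cR_{d,r})$ of \cite{LS,BS1} is the Zariski closure of $\overline{\cR_{d,r}}\setminus\inte\overline{\cR_{d,r}}$. This last set is the union of the common boundaries of $\cR_{d,r}$ with all the other regions.

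A nonzero real form is \emph{hyperbolic} if all its roots are real, and \emph{real-rooted} if they are also distinct. By Lemma \ref{apol}, for $r\le d$ a form has rank at most $r$ exactly when it is annihilated by a real-rooted element of $D_r$. Put
\[
X_r=\{f\in R_d:\ h\circ f=0\text{ for some hyperbolic }h\in D_r\}.
\]
Hyperbolic forms make up a compact subset of $\PP(D_r)$ in which the real-rooted ones are dense, and the kernel of $h$ on $R_d$ has constant dimension. So $X_r$ is the closure of the set of forms of rank at most $r$.

\subsection{Splitting multiple roots}

\begin{lemma}\label{split}
Let $0\ne f\in R_d$ be annihilated by a hyperbolic form $h$ of degree $r$ and type $\mu$, and by no proper divisor of $h$. Let $r\le t\le d$, and assume that
\[
p(\mu)+\max\bigl\{1,\ \min\{c(\mu),\,t-r+1\}\bigr\}\ \ge\ d-t+2 .
\]
Then all forms close to $f$ have rank at most $t$.
\end{lemma}

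\begin{proof}
Put $n=d-t$. Choose coordinates in which the roots $z_1,\dots,z_p$ of $h$ are finite, and regard elements of $D$ as polynomials in $z=u/v$, with $h$ monic. The functional $f(Q)=Q\circ f$ on $D_d$ vanishes on the multiples of $h$. Thus
\[
f(Q)=\sum_{i=1}^p\sum_{j<m_i}\gamma_{i,j}\,\frac{Q^{(j)}(z_i)}{j!},
\]
and $\gamma_{i,m_i-1}\neq0$ by the minimality of $h$. Let $a$ be a polynomial with $t-r$ distinct real roots, different from the $z_i$, and put $H=ah$. For $P\in D_n$ we have
\begin{equation}\label{kappa}
f\Bigl(\frac{PH}{z-z_i}\Bigr)=\kappa_iP(z_i),\qquad
f\Bigl(\frac{PH}{(z-z_i)^2}\Bigr)=\kappa_iP'(z_i)\quad\text{if }m_i\ge2,\ P(z_i)=0,
\end{equation}
where $\kappa_i=\gamma_{i,m_i-1}\,a(z_i)\prod_{j\ne i}(z_i-z_j)^{m_j}\neq0$.

We claim that $a$ can be chosen so that $P=0$ is the only element of $D_n$ satisfying
\begin{equation}\label{polar}
P(z_i)=0\ \text{ for all }i,\qquad \kappa_iP'(z_i)\ge0\ \text{ whenever }m_i\ge2 .
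\end{equation}
This is clear if $p>n$. Otherwise put $e=n-p\ge0$. The hypothesis gives $c(\mu)\ge e+2$ and $t-r\ge e+1$. Let $T=\prod(z-z_i)$, and select $e+2$ multiple roots of $h$. By placing at most one root of $a$ in each of the $e+1$ gaps between them, we can make the signs of $\kappa_iT'(z_i)$ alternate along the selected roots. The remaining roots of $a$ are placed to the right of all the $z_i$. A solution of \eqref{polar} is $P=TW$, where $W$ has degree at most $e$ and weakly alternates in sign at $e+2$ points. The divided difference of $W$ at these points is zero and is a sum of terms of one sign. So all the terms vanish, and $W=0$.

Now consider the family
\[
H_{\alpha,\beta}=a\prod_{i=1}^p\prod_{j=1}^{m_i}\bigl(z-z_i-\alpha_i-(2j-m_i-1)\sqrt{\beta_i}\,\bigr),
\]
in which $\beta_i$ occurs only when $m_i\ge 2$. It is polynomial in $(\alpha,\beta)$. At the origin, its derivatives in $\alpha_i$ and $\beta_i$ are negative multiples of $H/(z-z_i)$ and $H/(z-z_i)^2$.

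Let $\Phi(\alpha,\beta)=H_{\alpha,\beta}\circ f\in R_n$, so that $\Phi(0)=0$. By \eqref{kappa} and the claim, no nonzero linear functional is nonpositive on the polyhedral cone $d\Phi_0(\{\beta\ge0\})$. Hence this cone is all of $R_n$. In particular $d\Phi_0$ is onto, and its kernel contains a vector with all $\beta_i>0$. By the implicit function theorem, $\Phi$ vanishes at points arbitrarily close to the origin with all $\beta_i>0$. At such a point $H_{\alpha,\beta}$ is real-rooted.

We have shown that the map $D_t\to R_n$, $g\mapsto g\circ f$, is onto and has a real-rooted form in its kernel. This property persists under small perturbations of $f$.
\end{proof}

\subsection{A necessary condition}
Given typical ranks $r<s$, we call a partition $\mu$ of $r$ \emph{admissible} if
\begin{equation}\label{adm}
c(\mu)\ge1\quad\text{and}\quad p(\mu)+\min\{c(\mu),\,s-r\}\le d-s+2 .
\end{equation}
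In this case $p(\mu)\le d-s+1$, so $J_\mu$ has codimension at least $s-r$.

\begin{proposition}\label{upper}
Let $r<s$ be typical ranks. Then $B_{r,s}=X_r\setminus\inte X_{s-1}$. Moreover, every nonzero $f\in B_{r,s}$ is annihilated by a hyperbolic form of degree $r$ and of admissible type.
\end{proposition}

\begin{proof}
Let $0\neq f\in X_r\setminus\inte X_{s-1}$. Choose a hyperbolic $h\in f^\perp$ of least degree $r_0\le r$, and let $\nu$ be its type. Lemma \ref{split} with $t=s-1$ gives
\[
p(\nu)+\max\bigl\{1,\min\{c(\nu),\,s-r_0\}\bigr\}\le d-s+2 .
\]
Raise the largest multiplicity of $h$ by $r-r_0$. The new type $\mu$ has $p(\mu)=p(\nu)$ and $c(\mu)\le\max\{1,c(\nu)\}$. Also $p(\mu)\le d-r<r$, so $c(\mu)\ge1$. Thus $\mu$ is admissible. In particular, $X_r\setminus\inte X_{s-1}$ has codimension at least $s-r$.

It remains to identify this set. Let $k$ be typical. The linear combinations of $k$ pairwise independent powers with nonzero coefficients are dense in $X_k$. By Lemma \ref{split} with $r=t=k$, they are interior points of the set of forms of rank at most $k$. It follows that
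\[
X_k=\bigcup_{j\le k}\overline{\cR_{d,j}},\qquad R_d\setminus\inte X_k=\bigcup_{j>k}\overline{\cR_{d,j}} .
\]
So it suffices to show that an open ball $U$ meeting $\cR_{d,i}$ and $\cR_{d,j}$ also meets $\cR_{d,k}$, for $i<k<j$. If it did not, it would be covered by the two closed sets $X_{k-1}$ and $R_d\setminus\inte X_k$, and contained in neither. Their intersection would then disconnect $U$. This is impossible, since the intersection is semi-algebraic of codimension at least $2$.
\end{proof}

In particular, the typical ranks that occur arbitrarily close to a given form make up an interval.

\section{Boundaries between consecutive ranks}\label{secCons}

\begin{theorem}\label{cons}
Let $\frac{d+1}2\le r<d$. Then $\alg^{\,d}(r,r+1)$ is the union of the hypersurfaces $(\Delta_\lambda)^\vee$, where $\lambda$ runs over all the partitions of $d$ into $d-r$ parts, each at least $2$.
\end{theorem}

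\begin{remark}
That only duals of coincident root loci can occur is the main theorem of \cite{BS2}. As in \cite{Bl,BS1}, we construct forms by prescribing their apolar ideals.
\end{remark}

\begin{proof}
Put $p=d-r$, so that $1\le p<r$. An admissible partition has at most $p$ parts, and is refined by a partition with exactly $p$ parts. Proposition \ref{upper} and \eqref{dual} therefore give one inclusion. For the other, fix a partition $\mu=(m_1,\dots,m_p)$ of $r$. We show that $J_\mu\subseteq\alg^{\,d}(r,r+1)$.

\step{An extremal hyperbolic form.}
Let $L_\theta=v\cos\theta-u\sin\theta$. For $g\in D$, write $g(\sigma)$ for $g(\cos\sigma,\sin\sigma)$. Then $L_\theta(\sigma)=\sin(\sigma-\theta)$ and $L_\theta(1,\ii)=\ii e^{\ii\theta}$. For $0<\eta<\frac{\pi}{2r}$ and $1\le i\le p$, put
\[
\sigma_i=\frac{i\pi}p,\qquad \tau_i=\sigma_i+\frac{\pi/2+\eta}p,\qquad
h=\prod_{i=1}^pL_{\tau_i}^{m_i},\qquad q=(u^2+v^2)\prod_{i=1}^pL_{\sigma_i}.
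\]
For a nonzero integer vector $(n_1,\dots,n_p)$, the function $\prod_i(\sin\tau_i)^{2n_i}$ of $\eta\in\CC$ is meromorphic. It is not constant, since no two of the functions $\sin\tau_i$ have a common zero. We can therefore fix $\eta$ so that
\begin{equation}\label{generic}
\prod_i|\sin\tau_i|^{n_i}\ne1\quad\text{for all nonzero integer vectors with }|n_i|\le r .
\end{equation}

Let $h'=C\prod_{j=1}^rL_{\theta_j}$ be hyperbolic, with $h'(1,\ii)=h(1,\ii)$. We claim that
\begin{equation}\label{ineq}
\prod_{i=1}^p|h'(\sigma_i)|\le\prod_{i=1}^p|h(\sigma_i)| ,
\end{equation}
and that equality forces every $\theta_j$ to be congruent to some $\tau_i$ modulo $\pi$.

Indeed, $|C|=1$ and $\sum\theta_j\equiv\sum m_i\tau_i \pmod\pi$. Write $p\theta_j\equiv\frac\pi2+\eta_j\pmod\pi$ with $-\frac\pi2<\eta_j\le\frac\pi2$. Then $\sum\eta_j\equiv r\eta\pmod\pi$. As $0<r\eta<\frac\pi2$, the mean $\bar\eta$ of the $\eta_j$ satisfies $|\bar\eta|\ge\eta$, with equality only if $\bar\eta=\eta$. By the identity $\prod_i|\sin(\sigma_i-\theta)|=2^{1-p}|\sin p\theta|$, inequality \eqref{ineq} reads $\prod_j\cos\eta_j\le(\cos\eta)^r$. The strict concavity of $\log\cos$ gives
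\[
\prod_j\cos\eta_j\le(\cos\bar\eta)^r\le(\cos\eta)^r,
\]
with equality throughout only if all the $\eta_j$ equal $\eta$. This proves the claim.

\step{A point of the boundary.}
Since $r-2\ge p-1$, there is $b\in D_{r-2}$ with $b(\sigma_i)=h(\sigma_i)$ for all $i$. For $\varepsilon\ge0$, the form $h_\varepsilon=h+\varepsilon(u^2+v^2)b$ is coprime to $q$. Lemma \ref{ci} gives a continuous family $f_\varepsilon\in R_d$ with $f_\varepsilon^\perp=(h_\varepsilon,q)$.

Let $h'\in f_\varepsilon^\perp$ be hyperbolic of degree $r$. It is not a multiple of $q$, so after scaling $h'\equiv h_\varepsilon\pmod q$. Hence
\[
h'(1,\ii)=h(1,\ii),\qquad h'(\sigma_i)=(1+\varepsilon)h(\sigma_i)\ne0 .
\]
For $\varepsilon>0$ this contradicts \eqref{ineq}, so $f_\varepsilon\notin X_r$. For $\varepsilon=0$ the equality case gives $h'=\pm\prod L_{\tau_i}^{m_i'}$. Evaluating at $\sigma_p=\pi$ and using \eqref{generic}, we get $m_i'=m_i$. Thus $f_0\in B_{r,r+1}$, and up to scalars $h$ is its only hyperbolic annihilator of degree $r$.

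\step{The boundary near this point.}
Let $U$ be a small ball around $f_0$. By compactness, every hyperbolic annihilator of degree $r$ of a form in $U$ is close to $h$ in $\PP(D_r)$. If such an annihilator has at most $p$ distinct roots, it has type $\mu$. By Proposition \ref{upper}, the set $U\cap B_{r,r+1}$ therefore lies on $J_\mu$.

On the other hand, $B_{r,r+1}$ is the topological boundary of $X_r$, and $U$ meets both $\cR_{d,r}$ and $\cR_{d,r+1}$. So $U\cap B_{r,r+1}$ disconnects $U$, and has codimension one. It is thus Zariski dense in the irreducible hypersurface $J_\mu$.
\end{proof}

By Proposition \ref{upper}, we have $B_{r,s}\subseteq B_{r,r+1}\cap B_{s-1,s}$. So only the neighbouring ranks are needed to compute $\alg(\cR_{d,r})$, and we obtain the following.

\begin{corollary}
For $d\ge3$ and any typical rank $r$, the real rank boundary $\alg(\cR_{d,r})$ is the union of the $(\Delta_\lambda)^\vee$, where $\lambda\ne(2,\dots,2)$ runs over the partitions of $d$ into $d-r$ or $d-r+1$ parts, each at least $2$.
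\end{corollary}

\section{Boundaries between non-consecutive ranks}\label{secMain}

In this section $r$ and $s$ are typical ranks, and
\[
k=s-r\ge2,\qquad N=d-s+2\ge2 .
\]
Note that $r\ge N+1$. For $c\ge1$, let $\cP_c$ be the set, possibly empty, of partitions of $r$ of the form
\[
(m_1,\dots,m_c,1^{N-2c}),\qquad m_1,\dots,m_c\ge3 .
\]
We call a partition $\mu$ of $r$ \emph{exceptional} if $p(\mu)=N-k$ and $c(\mu)>k$.

\begin{theorem}\label{main}
The common boundary $\alg^{\,d}(r,s)$ has codimension exactly $k$. More precisely:
\begin{enumerate}
\item For $1\le c\le k$ and $\mu\in\cP_c$, the variety $J_\mu$ is an irreducible component of $\alg^{\,d}(r,s)$, of codimension $k+c-1$.
\item Every other component is contained in $J_\mu$ for some exceptional $\mu$, and so has codimension at least $2k-1$.
\item The only component of codimension $k$ is $\bigl(\Delta_{(r+s-d+1,\,2^{d-s},\,1^{k-1})}\bigr)^\vee$.
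\item If $3s\ge d+2r+2$, then the components in \textup{(1)} are all the components.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{dual}, the components in (1) are the varieties $(\Delta_\lambda)^\vee$ for the partitions of $d$ of the form
\[
\lambda=(\lambda_1,\dots,\lambda_c,\,2^{N-2c},\,1^{k+c-2}),\qquad\lambda_1,\dots,\lambda_c\ge4 .
\]
Such partitions exist exactly when $2c\le N$ and $c\le r+s-d-2$.
\end{remark}

The proof needs forms of large rank close to forms with a highly singular annihilator. Bounding the rank from below by differentiating real-rooted forms is an idea used in \cite{CR,BlS}. We apply it to sums of such forms, and for this we must control the roots of their derivatives uniformly.

For $\delta>0$, let $M_n(\delta)$ consist of $0$ and of the real polynomials $G(w)$ of degree at most $n$ whose roots are real, simple, and at mutual distance at least $\delta$. A theorem of M.~Riesz says that differentiation preserves this property; see \cite{BKS}. We need the same statement for polar derivatives.

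\begin{lemma}\label{mesh}
For $n\ge1$ and $\alpha,\beta\in\RR$, the operator $G\mapsto\alpha(nG-wG')+\beta G'$ maps $M_n(\delta)$ into $M_{n-1}(\delta)$.
\end{lemma}

\begin{proof}
The set $M_n(\delta)$ is closed. Its elements of degree $n$ are dense in it, as one sees by adding distant roots. So we may assume that $G$ has $n$ roots $w_1<\dots<w_n$, that $\alpha=1$, and that $G(\beta)\ne0$. Put $\widetilde G=nG-(w-\beta)G'$.

The $w_i$ cut $\PP^1(\RR)$ into $n$ open arcs. Apply Rolle's theorem in a coordinate in which $\beta$ is at infinity. It shows that $\widetilde G$, as a form of degree $n-1$, has one simple root in each arc not containing $\beta$, and no other root.

Suppose that two finite roots satisfy $y<y'<y+\delta$. Then exactly one root $w_j$ lies between them, and $\beta\notin[y,y']$. With $S(w)=\sum_i(w-w_i)^{-1}$, we get
\[
S(y)=\frac n{y-\beta}>\frac n{y'-\beta}=S(y') .
\]
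For $1\le i<n$, however, the numbers $y'-w_{i+1}<y-w_i$ have the same sign, which is positive for $i<j$ and negative for $i\ge j$. Hence $(y'-w_{i+1})^{-1}>(y-w_i)^{-1}$. Moreover $(y'-w_1)^{-1}>0>(y-w_n)^{-1}$. Adding these inequalities gives $S(y')>S(y)$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
If $\mu$ is a partition of $r$ with $p(\mu)+c(\mu)\le N$, then $J_\mu\subseteq\alg^{\,d}(r,s)$.
\end{proposition}

\begin{proof}
Write $\mu=(m_1,\dots,m_p)$ with $m_i\ge2$ exactly for $i\le c$. Here $c\ge1$, because $r>N$. Put $n=N-1=d-(s-1)\ge1$.

Fix pairwise independent $l_1,\dots,l_p\in R_1$. For $i\le c$, complete $l_i$ to a basis $l_i,l_i'$ of $R_1$. For a polynomial $G$ of degree at most $e$, put
\[
[G]_{i,e}=l_i^{\,e}\,G(l_i'/l_i)\in R_e .
\]
In this notation the elements of $D_1$ act by the operators of Lemma \ref{mesh}.

We first show that, for $\delta$ large, a relation
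\begin{equation}\label{rel}
\sum_{i\le c}[E_i]_{i,n}+\sum_{i>c}\gamma_il_i^{\,n}=0,\qquad E_i\in M_n(\delta),\quad \gamma_i\in\RR,
\end{equation}
forces all its terms to vanish. A nonzero element of $M_n(\delta)$ has at most one root of modulus less than $\delta/2$. So any limit of such polynomials as $\delta\to\infty$ has degree at most $1$. If there were nontrivial relations \eqref{rel} for arbitrarily large $\delta$, we could normalize them and pass to a limit. This would give a nontrivial relation among the spaces $l_i^{\,n-1}R_1$ for $i\le c$ and $\RR\, l_i^{\,n}$ for $i>c$. Since $p+c\le n+1$, Lemma \ref{apol} excludes this.

Fix such a $\delta$, and consider the forms
\[
F=\sum_{i\le c}[G_i]_{i,d}+\sum_{i>c}\gamma_il_i^{\,d},\qquad G_i\in M_d(\delta),\quad\gamma_i\in\RR .
\]
Suppose first that all the $G_i$ have degree $d$. Let $h\in D_{s-1}$ be hyperbolic, so that it is a product of real linear operators. By Lemma \ref{mesh}, $h\circ F$ has the shape of the left side of \eqref{rel}. The form $[G_1]_{1,d}$ is real-rooted, so by Rolle's theorem $h\circ[G_1]_{1,d}$ is real-rooted of degree $n$, and in particular nonzero. Hence $h\circ F\neq0$, and $F\notin X_{s-1}$. By density, $F\notin\inte X_{s-1}$ for all choices of $G_i\in M_d(\delta)$.

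Now take $G_i$ of degree $m_i-1$. Then $F$ lies in the space
\[
V=\bigoplus_il_i^{\,d-m_i+1}R_{m_i-1}\subseteq X_r,
\]
so $F\in B_{r,s}$ by Proposition \ref{upper}. The polynomials of degree $m_i-1$ whose roots are real and more than $\delta$ apart form a nonempty open set. Thus $B_{r,s}$ contains a nonempty open subset of $V$, and $\alg^{\,d}(r,s)$ contains $\PP(V)$. As the real forms $l_i$ vary, these spaces are Zariski dense in $J_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the \emph{weight} of $\mu$ as $p(\mu)+c(\mu)=\sum\min\{m_i,2\}$. Splitting a part equal to $2$ preserves the weight, and splitting a larger part raises it. By \eqref{adm}, a partition of $r$ is admissible if and only if it has weight at most $N$ or has at most $N-k$ parts. The condition $c(\mu)\ge1$ is automatic here, since $r>N$.

\step{The finest admissible partitions.}
Let $\mu$ be admissible, with no admissible proper refinement. Then $p(\mu)\ge N-k$, since otherwise any part could be split. If the weight of $\mu$ exceeds $N$, then $p(\mu)=N-k$ and $c(\mu)>k$, so $\mu$ is exceptional.

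If the weight is at most $N$, then no part equals $2$. Also the weight is exactly $N$, because replacing a part $m\ge3$ by $m-1,1$ raises it by one. So $\mu\in\cP_c$ with $c=N-p(\mu)\le k$.

Conversely, let $\mu$ be exceptional or lie in $\cP_c$ with $c\le k$. Then $\mu$ is admissible. Every proper refinement of $\mu$ has weight greater than $N$ and more than $N-k$ parts, so it is not admissible.

\step{The components.}
By Proposition \ref{upper}, $\alg^{\,d}(r,s)$ is contained in the union of the $J_\mu$ over the finest admissible partitions. By Lemma \ref{incl}, none of these varieties contains another. So each of them that is contained in $\alg^{\,d}(r,s)$ is one of its components. By Proposition \ref{lower}, this is the case for $\mu\in\cP_c$ with $c\le k$. Any other component must lie in an exceptional $J_\mu$. The codimensions are given by \eqref{dual}. This proves (1) and (2).

The set $\cP_1$ consists of the single partition $(r+s-d,1^{d-s})$. As $2k-1>k$, this gives (3) and the value of the codimension. Finally, an exceptional partition requires $N-k\ge k+1$, that is, $3s\le d+2r+1$. This gives (4).
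\end{proof}

\section{Examples}\label{secEx}

\begin{example}
In degrees $7$ and $8$, Theorem \ref{main} completes the description in \cite{BS1} as follows:
\begin{align*}
\alg^{\,7}(4,6)&=(\Delta_{(4,2,1)})^\vee, & \alg^{\,7}(5,7)&=(\Delta_{(6,1)})^\vee, & \alg^{\,7}(4,7)&=(\Delta_{(5,1,1)})^\vee;\\
\alg^{\,8}(5,7)&=(\Delta_{(5,2,1)})^\vee, & \alg^{\,8}(6,8)&=(\Delta_{(7,1)})^\vee, & \alg^{\,8}(5,8)&=(\Delta_{(6,1,1)})^\vee .
\end{align*}
In every degree, $\alg^{\,d}(r,d)=J_{(r)}$ is the locus of forms with a root of multiplicity at least $d-r+1$. The first common boundary that is not equidimensional is
\[
\alg^{\,10}(6,8)=(\Delta_{(5,2,2,1)})^\vee\cup(\Delta_{(4,4,1,1)})^\vee,
\]
whose components have codimensions $2$ and $3$.
\end{example}

Exceptional partitions first appear for $(d,r,s)=(11,6,8)$, and this is the only case with $d\le11$. The next result settles it, and shows that exceptional partitions cannot be omitted from Theorem \ref{main}. It also covers all the remaining cases with $r+s=d+3$, since for $s\ge r+2$ this equation forces $d=2r-1$ and $s=r+2$.

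\begin{proposition}
If $d=2r-1\ge11$, then
\[
\alg^{\,d}(r,r+2)=\bigl(\Delta_{(4,\,2^{r-3},\,1)}\bigr)^\vee\cup\bigl(\Delta_{(3,3,3,\,2^{r-6},\,1,1)}\bigr)^\vee .
\]
\end{proposition}

\begin{proof}
Here $\cP_2$ is empty, and the only exceptional partition is $\mu=(2,2,2,1^{r-6})$. By Theorem \ref{main} it suffices to show that $J_\mu\subseteq\alg^{\,d}(r,r+2)$. Put
\[
h_0=v^2(u^2-v^2)^2,\qquad q_0=uv^6-u^3(u^2-v^2)^2 .
\]

\step{No form $q_0-ah_0$ with $a\in D_1$ is hyperbolic.}
With $z=u/v$, the roots of such a form are the solutions of $G(z)=\alpha z+\beta$, where
\[
G=\frac z{(z^2-1)^2}-z^3,\qquad G'=-\frac{3z^2+1}{(z^2-1)^3}-3z^2,\qquad G''=6z\Bigl(\frac{2(z^2+1)}{(z^2-1)^4}-1\Bigr).
\]
On $(-1,1)$ we have $G'>0$, and $G$ runs from $-\infty$ to $+\infty$. On each of the two outer intervals we have $G'<0$, and $G$ runs from $+\infty$ to $-\infty$. On each of the three intervals $G''$ has one zero, which is simple. So each interval contains at most three solutions, counted with multiplicity.

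If $\alpha\ge0$, each outer interval contains only one solution. If $\alpha<0$, the middle interval contains only one. Seven real solutions would therefore require three in each outer interval. The odd function $K=G-\alpha z$ would then take the value $-|\beta|$ three times on $(1,\infty)$, so it would have a nonpositive critical value there. But at a critical point $z>1$ we have
\[
K=G-zG'=2z^3+\frac z{(z^2-1)^2}+\frac{z(3z^2+1)}{(z^2-1)^3}>0 .
\]
This proves the assertion. We also see that $q_0$ has exactly one root, which is simple, on each of the three arcs of $\PP^1(\RR)$ between the roots of $h_0$.

\step{Perturbation.}
Let $g$ be real-rooted of degree $r-6$ and coprime to $h_0$. Fix small closed intervals around the three roots of $h_0$, containing no root of $gq_0$. We claim the following: if $(h,q)\in D_r\times D_{r+1}$ is close enough to $(gh_0,gq_0)$, and $h$ has no root in these intervals, then $hD_1+\RR q$ contains no hyperbolic form.

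Otherwise there are hyperbolic forms $H_j=a_jh_j+\gamma_jq_j$, where the pairs $(h_j,q_j)$ are of this kind and tend to $(gh_0,gq_0)$. We may assume that $(a_j,\gamma_j)\to(a,\gamma)\ne0$. The limit $g(ah_0+\gamma q_0)$ is hyperbolic, so $\gamma=0$ by the previous step. One of the three closed arcs between the roots of $h_0$ does not contain the root of $a$. Let $\xi$ be either endpoint of this arc.

The form $H_j$ has a real root tending to $\xi$. At this root, with $Q=(u^2+v^2)^3$, we have
\[
-\gamma_j=\frac{h_j}{gQ}\cdot\frac{gQa_j}{q_j}.
\]
For large $j$ the first factor is positive on the interval around $\xi$, since it does not vanish there and tends to $h_0/Q$. The second factor tends to the nonzero value of $Qa/q_0$ at $\xi$. So $Qa/q_0$ has the same sign at both endpoints of the arc. But it has no zero and one simple pole on the arc. This contradiction proves the claim.

Now take any coprime pair $(h,q)$ close to $(gh_0,gq_0)$, with $h$ hyperbolic of type $\mu$, and let $f^\perp=(h,q)$. Then $f\in X_r$. Replace the three square factors of $h$ by nearby definite quadrics. By the claim, this produces forms tending to $f$ that lie outside $X_{r+1}$. So $f\in B_{r,r+2}$.

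These pairs are Zariski dense in the variety of complex pairs $(h,q)$ with $h\in\Delta_\mu$. That variety dominates $J_\mu$, because the forms whose apolar ideal is generated in degrees $r$ and $r+1$ make up a nonempty open subset of $J_\mu$. The proposition follows.
\end{proof}

We do not know, in general, which exceptional partitions give components. This is the only point left open in the description of $\alg^{\,d}(r,s)$, and it affects only codimension $2(s-r)-1$ and higher.

\end{document}
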